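\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}

\title{Exact Conditions for Bubble Necessity\\ in Tirole's (1985) Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proposition 1(c) of \citet{Tirole1985} asserts that a bubble must arise when dividend growth lies between the bubbleless interest rate and population growth. \citet{PTa} refuted it and recovered it for large initial capital and small dividends. We give a necessary and sufficient condition on preferences and technology under which bubbles are necessary for every initial capital and for summable detrended dividends of any size. Saving need not increase with the interest rate. Under bounded elasticities, the condition says that saving has an infinite integral along the factor price frontier. With logarithmic utility and $f(0)=0$, it reduces to $\int_0^1 f'(k)^2\,dk=\infty$. In particular, Tirole's claim is true as stated in the logarithmic Cobb-Douglas economy. When the condition fails, we find the critical dividend growth rate and the optimal bound on dividends.
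\end{abstract}

\section{Introduction}

\citet{Tirole1985} added a long-lived asset to the overlapping generations growth model of \citet{Diamond1965}. Write $G$ for population growth, $G_d$ for dividend growth, and $R_f$ for the steady-state interest rate without the asset. According to his Proposition 1(c), the ordering $R_f<G_d<G$ implies that the equilibrium is unique and asymptotically bubbly. \citet{PTa} showed that this is false, because dividends can crowd out capital until it vanishes. Their Theorem 1 recovers the conclusion when saving increases with the interest rate, initial capital is at least some $\kappa$, and detrended dividends are at most some $\delta$. The constants come from the implicit function theorem and are not identified.

This paper determines exactly when the restrictions on capital and dividends are needed. We first identify the dividend streams for which bubbles could be necessary at every initial capital, a class that contains all those with $R_f<G_d<G$. Theorem \ref{thm:main} then gives a necessary and sufficient condition for bubbles to be necessary throughout this class. Let $s(w,R)$ be saving and $W(R)$ the wage paid when the interest rate is $R$. If the interest elasticity of old-age consumption is bounded and bounded away from zero, the condition is
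\[
\int_G^\infty s(W(R),R)\,dR=\infty.
\]
With Cobb-Douglas capital share $\alpha$ and constant relative risk aversion $\gamma$, it reads $\alpha\le 1/(1+\max\{1,\gamma\})$. For $\gamma\le1$, this inequality already follows from $R_f<G$, so Tirole's proposition needs no repair. For $\alpha=1/3$, bubble necessity holds globally up to $\gamma=2$ and fails beyond it.

The idea is to compute what a collapse of capital costs. Capital falls only if the young put their saving into the asset, which must then pay the market return. Near zero capital the interest rate is so high that this return has to come almost entirely from dividends. Doubling the interest rate from $R$ to $2R$ takes dividends of order $Rs(W(R),R)$, and the sum over successive doublings is comparable to the integral above. Summable dividends can finance a collapse exactly when this sum is finite.

We also treat economies that violate the condition. Theorem \ref{thm:growth} shows that the upper end $G$ of Tirole's interval must be replaced by a critical rate $G_c\in[0,G]$, and computes $G_c$ for regular economies. Theorem \ref{thm:constants} gives an explicit $\delta$ for every $\kappa$ and shows that it is optimal under the assumptions of \citet{PTa}. It also replaces the sufficient conditions in their Theorem 2 by a necessary and sufficient one.

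\paragraph*{Related literature}

Necessary bubbles go back to \citet{Wilson1981}. \citet[\S V.A]{HT2025} prove bubble necessity in Tirole's model for logarithmic utility, provided that equilibrium capital stays away from zero. We use their argument that a small asset price keeps the interest rate too low for dividends to have a finite value. \citet{Bosi2018} gave an early example of collapsing capital, and \citet{Toda2026} reports further counterexamples to Proposition 1(c).

The closest work is \citet{PTb}. Assuming that saving increases with the interest rate, they show that under $R_f<G_d<G$ the unique equilibrium collapses below a threshold of initial capital and is asymptotically bubbly above it (their Theorem 3). They also give preference-free sufficient conditions for collapse when the wage behaves like a power near zero (their Theorem 4). Our main result says exactly when that threshold is zero for all dividends, and to our knowledge no such characterization was available. For exchange economies, \citet{BLP2025} describe bubble necessity by the convergence of one series and the divergence of another. Condition \eqref{eq:admissible} below is the analogue with production, where it is no longer sufficient by itself.

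\section{Tirole (1985)'s model}

We use the model of \citet{PTa}, written per young agent. Generation $t=0,1,\dotsc$ has $G^t$ members, who work when young and maximize $U(c^y,c^o)$. Output per worker, including undepreciated capital, is $f(k)$. The function $f\ge0$ is continuous on $[0,\infty)$ and twice continuously differentiable on $(0,\infty)$, with $f'>0>f''$, $f'(0)=\infty$, and $f'(\infty)<G$. The interest rate is $f'(k)$ and the wage is $\omega(k)\coloneqq f(k)-kf'(k)>0$. Note that $\omega'>0$ and that $kf'(k)\to0$ as $k\to0$. The golden rule $k^*$ solves $f'(k^*)=G$.

An asset in unit supply pays the dividend $D_t\ge0$ and trades at the price $P_t\ge0$. Put $d_t\coloneqq D_t/G^t$, $p_t\coloneqq P_t/G^t$, and $G_d\coloneqq\limsup_{t\to\infty}D_t^{1/t}$.

\begin{asmp}[Normality]\label{asmp:U}
$U$ is continuous and strictly increasing on $(0,\infty)^2$. For all $w,R>0$, the function $s\mapsto U(w-s,Rs)$ has a unique maximizer $s(w,R)\in(0,w)$. The function $s$ is continuously differentiable and $s_w>0$.
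\end{asmp}

Unlike \citet{PTa,PTb}, we do not maintain $s_R\ge0$. Let $c(w,R)\coloneqq Rs(w,R)$ be old-age consumption. For current capital $x>0$ and next period's capital $y>0$, define
\begin{align*}
E(x,y)&\coloneqq s(\omega(x),f'(y))-Gy,\\
Q(x,y)&\coloneqq f'(y)E(x,y)/G,\\
\Gamma(x,y)&\coloneqq c(\omega(x),f'(y))/G=Q(x,y)+yf'(y).
\end{align*}
Thus $E$ is the saving left for the asset, and $Q$ is the detrended payoff that the asset must deliver for capital to move from $x$ to $y$. All three functions are strictly increasing in $x$. Given $k_0>0$, an \emph{equilibrium} is a sequence $\{(k_t,p_t)\}$ with $k_t>0$ and $p_t\ge0$ that satisfies market clearing and no-arbitrage:
\begin{subequations}\label{eq:system}
\begin{align}
p_t&=E(k_t,k_{t+1}),\label{eq:clear}\\
p_{t+1}+d_{t+1}&=\frac{f'(k_{t+1})}{G}p_t=Q(k_t,k_{t+1}).\label{eq:arb}
\end{align}
\end{subequations}

With $R_t=f'(k_t)$, the fundamental value is $V_t\coloneqq\sum_{j\ge1}D_{t+j}/(R_{t+1}\dotsb R_{t+j})$. An equilibrium is \emph{bubbleless} if $P_t=V_t$ and \emph{bubbly} if $P_t>V_t$. It is \emph{asymptotically bubbly} if it is bubbly and $\liminf p_t>0$. It \emph{collapses} if $k_t\to0$. A \emph{Diamond path} is a positive sequence $\{x_t\}$ with $E(x_t,x_{t+1})=0$ for all $t$, that is, an equilibrium of the economy without the asset.

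The first lemma collects standard facts. The criterion in part (iii) is due to \citet[Proposition 7]{Montrucchio2004}.

\begin{lem}[Basic properties]\label{lem:basic}
Suppose Assumption \ref{asmp:U} holds.
\begin{enumerate}
\item $c(w,R)$ is increasing in $R$ and tends to $\infty$ as $R\to\infty$. Hence $\Gamma(x,y)$ is decreasing in $y$, and $Q(x,y)\to\infty$ as $y\to0$.
\item Take $K\ge k_0$ with $f(K)\le GK$. Every equilibrium satisfies $k_t\le K$, $p_t\le GK$, and
\begin{equation}
\Gamma(k_t,k_{t+1})\le f(k_{t+1})+d_{t+1}.\label{eq:resource}
\end{equation}
\item An equilibrium is bubbly if and only if $p_t>0$ for all $t$ and $\sum_t d_t/p_t<\infty$. A collapsing equilibrium is bubbleless.
\end{enumerate}
\end{lem}

The next lemma constructs all the equilibria that we need. It combines the bounding argument of \citet[Lemma 3.1]{PTa} with the existence results of \citet[Proposition 2.1 and Theorem 1]{PTb}, and it does not use $s_R\ge0$.

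\begin{lem}[Equilibrium below a given path]\label{lem:barrier}
Suppose Assumption \ref{asmp:U} holds. Let $\{x_t\}$ be a positive sequence with $Q(x_t,x_{t+1})\le d_{t+1}$ for all $t\ge0$, and let $k_0\le x_0$. Then there is an equilibrium with $k_t\le x_t$ for all $t$. If $\sum_{t\ge1}D_t/(f'(x_1)\dotsb f'(x_t))<\infty$, it can be chosen bubbleless.
\end{lem}

Since $E(x,y)$ is positive for small $y$ and negative for large $y$, a Diamond path starts from every $x_0>0$. Such a path has $Q(x_t,x_{t+1})=0$, so an equilibrium always exists.

\section{An exact condition for Proposition 1(c)}

We say that bubbles are \emph{globally necessary} if, for every $k_0>0$, every equilibrium is asymptotically bubbly. We call dividends \emph{admissible} if
\begin{equation}
\sum_{t=1}^\infty\frac{D_t}{G^t}<\infty\quad\text{and}\quad\sum_{t=1}^\infty\frac{D_t}{f'(x_1)\dotsb f'(x_t)}=\infty\ \text{ for every Diamond path.}\label{eq:admissible}
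\end{equation}
Let $e(k)\coloneqq E(k,k)$. The zeros of $e$ are the steady states without the asset.

\begin{asmp}[Over-accumulation]\label{asmp:e}
$e(k)>0$ for all $k\in(0,k^*]$.
\end{asmp}

Under Assumption \ref{asmp:e}, put $p^*\coloneqq e(k^*)$. Since $e(k)<0$ for large $k$, the function $e$ has a smallest zero $k_f>k^*$. Put $R_f\coloneqq f'(k_f)<G$. The following lemma shows that neither admissibility nor Assumption \ref{asmp:e} costs any generality.

\begin{lem}[Admissible dividends]\label{lem:admissible}
Suppose Assumption \ref{asmp:U} holds.
\begin{enumerate}
\item If bubbles are globally necessary, then dividends are admissible. If admissible dividends exist, then Assumption \ref{asmp:e} holds.
\item Under Assumption \ref{asmp:e}, dividends with $\sum_t d_t<\infty$ and $G_d>R_f$ are admissible. If moreover $e'(k_f)\ne0$, then \eqref{eq:admissible} is equivalent to
\begin{equation}
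\sum_{t=1}^\infty\frac{D_t}{G^t}<\infty=\sum_{t=1}^\infty\frac{D_t}{R_f^t}.\label{eq:two}
\end{equation}
\end{enumerate}
\end{lem}

Theorem 1 of \citet{PTa} assumes $e(k^*)>0$ and $f'(k)<G_d<G$ at every zero of $e$. These hypotheses imply Assumption \ref{asmp:e} and $R_f<G_d<G$, so their dividends are admissible.

A \emph{descent} is a strictly decreasing sequence in $(0,k^*]$ that converges to zero. Along a descent, Assumption \ref{asmp:e} gives $Q(x_t,x_{t+1})>Q(x_{t+1},x_{t+1})>0$. Our condition is that every descent has infinite cost:
\begin{equation}
\sum_{t=0}^\infty Q(x_t,x_{t+1})=\infty\quad\text{for every descent }\{x_t\}.\label{eq:S}
\end{equation}
It involves neither dividends nor equilibrium objects. To evaluate it, we use the factor price frontier $W$, defined by $W(f'(k))=\omega(k)$, and a regularity condition.

\begin{asmp}[Bounded elasticity]\label{asmp:el}
There are $0<a\le b$ and $L\ge1$ such that, whenever $G\le R\le R'$ and $0<w\le\omega(k^*)$,
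\begin{equation}
\frac1L\left(\frac{R'}{R}\right)^a\le\frac{c(w,R')}{c(w,R)}\le L\left(\frac{R'}{R}\right)^b.\label{eq:el}
\end{equation}
\end{asmp}

Assumption \ref{asmp:el} holds with $a=b=1$ if the saving rate is bounded away from zero on this range. It also holds for smooth concave $U=u(c^y)+v(c^o)$ if the relative risk aversion $\gamma_v$ of $v$ is bounded and bounded away from zero.\footnote{Differentiating $u'(w-c/R)=Rv'(c)$ gives $\partial\log c/\partial\log R=(1+m)/(\gamma_v+m)$ with $m=-su''/u'\ge0$. This number lies between $1$ and $1/\gamma_v$.}

\begin{thm}[Global bubble necessity]\label{thm:main}
Suppose Assumptions \ref{asmp:U}, \ref{asmp:e} hold.
\begin{enumerate}
\item If dividends are admissible, every equilibrium either collapses or is asymptotically bubbly with $\inf_tk_t>0$. If also $s_R\ge0$, the equilibrium is unique, and in the second case it converges to $(k^*,p^*)$.
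\item Bubbles are globally necessary for all admissible dividends if and only if \eqref{eq:S} holds.
\item Under Assumption \ref{asmp:el}, condition \eqref{eq:S} is equivalent to
\begin{equation}
\int_G^\infty s(W(R),R)\,dR=\infty.\label{eq:I}
\end{equation}
If $s_R\ge0$, then \eqref{eq:I} implies \eqref{eq:S} even without Assumption \ref{asmp:el}.
\item If $s(w,R)/w$ is bounded away from zero for $R\ge G$ and $w\le\omega(k^*)$, then \eqref{eq:S} holds if and only if $f(0)>0$ or $\int_0^1f'(k)^2\,dk=\infty$.
\end{enumerate}
\end{thm}

Under \eqref{eq:S}, therefore, bubbles are globally necessary \emph{if and only if} dividends are admissible. The conclusion of Theorem 1 of \citet{PTa} then holds with no $\kappa$ and no $\delta$. Their counterexample has logarithmic utility and $f(k)=Ak\log(1+1/k)$, so $f(0)=0$ and $f'$ is square integrable, in agreement with part (iv). The restriction $s_R\ge0$ enters part (i) only for uniqueness and convergence; without it the model can have cycles \citep{Jullien1988}.

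\begin{exmp}[Cobb-Douglas production]\label{exmp:CD}
Let $f(k)=Ak^\alpha+\xi k$ with $A>0$, $\alpha\in(0,1)$, and $0\le\xi<G$. Let $U=u(c^y)+\beta u(c^o)$ with $u'(c)=c^{-\gamma}$ and $\beta,\gamma>0$. Writing $R=f'(k)$, we have
\[
c(w,R)=\frac{w}{R^{-1}+(\beta R)^{-1/\gamma}},\qquad
\frac{e(k)}{k}=\frac{1-\alpha}{\alpha}\,\frac{1-\xi/R}{R^{-1}+(\beta R)^{-1/\gamma}}-G.
\]
The last expression has a positive derivative in $R\in(\xi,\infty)$ and runs from $-G$ to $\infty$. Hence there is one steady state $k_f$, it has $e'(k_f)<0$, and Assumption \ref{asmp:e} is equivalent to $R_f<G$.

Put $\sigma=\min\{1,1/\gamma\}$. For $R\ge G$, consumption $c(w,R)$ is comparable to $wR^\sigma$, so Assumption \ref{asmp:el} holds with $a=b=\sigma$. Also $W(R)$ is comparable to $R^{-\alpha/(1-\alpha)}$. Thus \eqref{eq:I} holds if and only if $\sigma\ge\alpha/(1-\alpha)$, that is,
\begin{equation}
\alpha\le\frac{1}{1+\max\{1,\gamma\}}.\label{eq:alpha}
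\end{equation}
Under \eqref{eq:alpha}, bubbles are globally necessary if and only if \eqref{eq:two} holds.

Assumption \ref{asmp:e} forces $\alpha<1/2$, because at $k=k^*$ it gives $\alpha Ak^\alpha\le Gk<\omega(k)=(1-\alpha)Ak^\alpha$. So \eqref{eq:alpha} is automatic for $\gamma\le1$, in which case $s_R\ge0$ and Proposition 1(c) is true as stated. For $\gamma>1$ the restriction has content, since every $\alpha<1/2$ is compatible with $R_f<G$ when $\xi=0$ and $\beta$ is large.
\end{exmp}

\section{Restoring Proposition 1(c) when the condition fails}

If \eqref{eq:S} fails, some admissible dividends cause a collapse. They may have to decay slowly, whereas Tirole's detrended dividends decay geometrically. Call $r\in(0,1)$ \emph{attainable} if some descent satisfies $Q(x_t,x_{t+1})=O(r^t)$, and define
\[
G_c\coloneqq G\cdot\inf\bigl(\{r\in(0,1):r\text{ is attainable}\}\cup\{1\}\bigr).
\]

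\begin{thm}[Critical dividend growth]\label{thm:growth}
Suppose Assumptions \ref{asmp:U}, \ref{asmp:e} hold and let $r\in(0,1)$.
\begin{enumerate}
\item If $r$ is not attainable, bubbles are globally necessary for all admissible dividends with $d_t=O(r^t)$.
\item If $r$ is attainable and $d_t\ge Dr^t$ for some $D>0$ and all $t\ge1$, there is a collapsing equilibrium for every sufficiently small $k_0$.
\item Under Assumption \ref{asmp:el}, let $\ell_-$ and $\ell_+$ be the lower and upper limits, as $R\to\infty$, of $\max\{0,-\log c(W(R),R)\}/\sqrt{\log R}$. Then
\[
G\exp\left(-\frac{\ell_+^2}{8a}\right)\le G_c\le G\exp\left(-\frac{\ell_-^2}{8b}\right).
\]
\end{enumerate}
\end{thm}

For $D_t=DG_d^t$ with $D>0$ and $R_f<G_d<G$, parts (i) and (ii) leave no gap: bubbles are globally necessary if and only if $G_d/G$ is not attainable, whatever the level $D$. In particular, they are globally necessary if $G_d<G_c$ and are not if $G_d>G_c$. Likewise, $\kappa$ and $\delta$ can be deleted from Theorem 1 of \citet{PTa} for all dividends with $R_f<G_d<G$ if and only if $G_c=G$.

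Part (iii) is an exact formula when $a=b$ and $\ell_-=\ell_+$. In Example \ref{exmp:CD}, it gives $G_c=0$ whenever $R_f<G$ and \eqref{eq:alpha} fails. The next example shows that all intermediate values occur.

\begin{exmp}[Interior critical rate]\label{exmp:interior}
Let utility be logarithmic, so that $s=\beta w$ with $\beta\in(0,1)$. For $\ell>0$, $\epsilon\in(0,1)$, and $m>1$, put
\[
W(R)=R^{-\epsilon}(R+m)^{\epsilon-1}e^{-\ell\sqrt{\log(R+m)}},\qquad f(k)=\inf_{R>0}\{W(R)+Rk\}.
\]
The function
\[
h(R)\coloneqq-\frac{W'(R)}{W(R)}=\frac{\epsilon}{R}+\frac{1-\epsilon}{R+m}+\frac{\ell}{2(R+m)\sqrt{\log(R+m)}}
\]
has a negative derivative and range $(0,\infty)$. Hence $W''>0$, and $k=-W'(R)$ falls from $\infty$ to $0$. It follows that $f$ satisfies our assumptions and has frontier $W$. At $R=f'(k)$ we have $e(k)=W(R)(\beta-Gh(R))$, so the steady state is unique, and $R_f$ is arbitrarily small for small $\epsilon$ and large $m$. Theorem \ref{thm:growth} gives $G_c=Ge^{-\ell^2/8}$. With Tirole's constant dividends and $R_f<1<G$, Proposition 1(c) is therefore true if $\ell^2<8\log G$ and false if $\ell^2>8\log G$.
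\end{exmp}

We finally turn to the constants $\kappa$ and $\delta$. For $x\in(0,k^*)$, define
\begin{equation}
\eta(x)\coloneqq\inf_{0<y\le x}Q(x,y),\qquad\delta(x)\coloneqq\left(1-\frac{G}{f'(x)}\right)\eta(x).\label{eq:delta}
\end{equation}
Both are positive, because $Q(x,y)\ge Q(y,y)>0$ is continuous in $y$ and diverges as $y\to0$. If $s_R\ge0$, the infimum is attained at $y=x$. Then $\delta(x)=(f'(x)/G-1)e(x)$, which is the constant detrended dividend that makes $x$ a steady state.

\begin{thm}[Optimal restrictions]\label{thm:constants}
Suppose Assumptions \ref{asmp:U}, \ref{asmp:e} hold.
\begin{enumerate}
\item Let $\kappa\in(0,k^*)$ be arbitrary. If dividends are admissible, $k_0\ge\kappa$, and $\sup_{t\ge1}d_t\le\delta(\kappa)$, then every equilibrium is asymptotically bubbly.
\item Suppose $s_R\ge0$ and \eqref{eq:S} fails. Fix $k_0>0$ and $\bar d>\sup\{\delta(x):0<x\le k_0,\ x<k^*\}$. Then the equilibrium collapses for some admissible dividends with $\sup_{t\ge1}d_t\le\bar d$.
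\item If $\lim_{k\to\infty}s(\omega(k),R)=\infty$ for every $R>f'(\infty)$, then for any admissible dividends, every equilibrium with sufficiently large $k_0$ is asymptotically bubbly. If both this condition and \eqref{eq:S} fail, there are admissible dividends for which a collapsing equilibrium exists from every $k_0$.
\item For admissible dividends, the set of $k_0$ from which some equilibrium collapses is closed in $(0,\infty)$.
\end{enumerate}
If $G_c<G$, the dividends constructed in (ii) and (iii) can be chosen with $R_f<G_d<G$.
\end{thm}

Part (i), together with Theorem \ref{thm:main}(i), contains Theorem 1 of \citet{PTa}, and part (ii) shows that the bound is optimal. Part (iii) is the exact form of their Theorem 2. Part (iv) settles the case left open in Theorem 3 of \citet{PTb}: at a positive and finite threshold, the equilibrium collapses.

Two limitations remain. Only the series form \eqref{eq:S} is shown to be exact for all preferences satisfying Assumption \ref{asmp:U}; the equivalence with the integral uses Assumption \ref{asmp:el}. Also, when \eqref{eq:S} fails, we do not compute the threshold of initial capital for a given dividend stream.

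\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:basic}}

(i) Let $R'>R$, let $(c^y,c^o)$ be optimal at $(w,R)$, and put $w'=c^y+c^o/R'<w$. The optimum $(\tilde c^y,\tilde c^o)$ at $(w',R')$ is at least as good as $(c^y,c^o)$. If $\tilde c^o<c^o$, then
\[
\tilde c^y+\tilde c^o/R=w'+\tilde c^o(1/R-1/R')<w'+c^o(1/R-1/R')=w.
\]
Spending the slack would improve on the optimum at $(w,R)$, which is impossible. Hence $c(w,R)\le c(w',R')\le c(w,R')$. If $c(w,R)\le m$ for all $R$, then $U(w-(m+1)/R,m+1)\le U(w,m)$ for large $R$. Letting $R\to\infty$ contradicts strict monotonicity. The claims on $\Gamma$ and $Q$ follow from $f'(0)=\infty$ and $yf'(y)\to0$.

(ii) If $k_t\le K$, then $Gk_{t+1}+p_t<\omega(k_t)\le f(K)\le GK$, which gives the bounds by induction. Inequality \eqref{eq:resource} follows from \eqref{eq:arb} and $p_{t+1}\le\omega(k_{t+1})$.

(iii) Iterating \eqref{eq:arb} gives $P_0-V_0=\lim_{t\to\infty}P_t/(R_1\dotsb R_t)$. If some $p_t$ is zero, so are all later ones, and the limit is zero. Otherwise $P_t/(R_1\dotsb R_t)=P_0\prod_{j=1}^t(1+d_j/p_j)^{-1}$, which gives the criterion. If $k_t\to0$, then $R_t\to\infty$ while $p_t$ is bounded, so the limit is zero. \qed

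\subsection{Proof of Lemma \ref{lem:barrier}}

Take $K$ as in Lemma \ref{lem:basic} and put $M=GK$. Let
\[
v_t=\sum_{j\ge1}\frac{G^jd_{t+j}}{f'(x_{t+1})\dotsb f'(x_{t+j})}\in[0,\infty].
\]
Set $\epsilon_0=k_0$. By Lemma \ref{lem:basic}(i), we can recursively choose $\epsilon_{t+1}\in(0,\min\{K,x_{t+1}\})$ with $Q(\epsilon_t,\epsilon_{t+1})>M+d_{t+1}$. Consider the sequences $\{(k_{t+1},p_t)\}_{t\ge0}$ with
\[
k_{t+1}\in I_{t+1}\coloneqq[\epsilon_{t+1},\min\{K,x_{t+1}\}],\qquad 0\le p_t\le\min\{M,v_t\}.
\]
They form a convex set that is compact in the product topology. Replace $p_t$ by $\min\{M,G(p_{t+1}+d_{t+1})/f'(k_{t+1})\}$, and replace $k_{t+1}$ by the point of $I_{t+1}$ nearest to $k_{t+1}+E(k_t,k_{t+1})-p_t$. This map is continuous. It preserves the set because $f'(k_{t+1})\ge f'(x_{t+1})$ and $v_t=G(v_{t+1}+d_{t+1})/f'(x_{t+1})$. By the Schauder-Tychonoff theorem, it has a fixed point.

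At the fixed point, suppose $E(k_t,k_{t+1})<p_t$. Then $k_{t+1}=\epsilon_{t+1}$ and
\[
Q(\epsilon_t,\epsilon_{t+1})\le Q(k_t,k_{t+1})<f'(k_{t+1})p_t/G\le M+d_{t+1},
\]
a contradiction. Next suppose $E(k_t,k_{t+1})>p_t$. Then $k_{t+1}=\min\{K,x_{t+1}\}$, and $E(k_t,K)<0$ forces $k_{t+1}=x_{t+1}$. Since $p_t<E(k_t,k_{t+1})<f(K)\le M$, we obtain
\[
p_t\ge Gd_{t+1}/f'(x_{t+1})\ge E(x_t,x_{t+1})\ge E(k_t,k_{t+1}),
\]
again a contradiction. Thus $p_t=E(k_t,k_{t+1})<M$, and \eqref{eq:system} holds.

Finally, $P_t/(R_1\dotsb R_t)\le G^tv_t/(f'(x_1)\dotsb f'(x_t))$. The right-hand side is the tail of the series in the statement. If that series converges, the equilibrium is bubbleless. \qed

\subsection{Proof of Lemma \ref{lem:admissible}}

We first describe equilibria in which the price becomes small but capital does not.

\begin{lem}\label{lem:vanish}
Suppose Assumptions \ref{asmp:U}, \ref{asmp:e} hold, and an equilibrium satisfies $\inf_tk_t>0$ and $\inf_tp_t=0$. Then $\liminf k_t\ge k_f$, and there are a Diamond path $\{y_t\}$ and a constant $C$ such that
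\begin{equation}
R_1\dotsb R_t\le Cf'(y_1)\dotsb f'(y_t)\quad\text{for all }t.\label{eq:compare}
\end{equation}
If $e'(k_f)\ne0$, we may take $y_t=k_f$ for all $t$.
\end{lem}

\begin{proof}
\emph{Step 1: the price decays geometrically.} Let $\underline k\in(0,k^*)$ be a lower bound for capital, and fix $z\in(k^*,k_f)$. Since $e>0$ on $[\underline k,z]$, uniform continuity gives $\epsilon\in(0,\underline k)$ such that $E(y-\epsilon,y)>\epsilon$ for all $y\in[\underline k,z]$. If $p_t\le\epsilon$ and $k_{t+1}\le z$, then $E(k_t,k_{t+1})<E(k_{t+1}-\epsilon,k_{t+1})$, so $k_t<k_{t+1}-\epsilon$. Hence
\begin{equation}
p_t\le\epsilon\implies k_{t+1}\ge\min\{z,k_t+\epsilon\}.\label{eq:rise}
\end{equation}
Take an integer $n\ge z/\epsilon$ and a date $T$ with $p_T\le\epsilon(G/f'(\underline k))^n$. By \eqref{eq:arb}, $p_t\le\epsilon$ for $T\le t\le T+n$, so \eqref{eq:rise} gives $k_{T+n}\ge z$. Put $\theta=f'(z)/G<1$. By induction, \eqref{eq:rise} and \eqref{eq:arb} give $k_{t+1}\ge z$ and $p_{t+1}\le\theta p_t$ for all $t\ge T+n$. Thus $p_t\le C_0\theta^t$ for some $C_0>0$. Since $z$ is arbitrary, $\liminf k_t\ge k_f$.

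\emph{Step 2: comparison with a Diamond path.} Let $m_t=\min\{k_t,k_f\}$, so that $m_t\to k_f$. We have
\begin{equation}
E(m_t,m_{t+1})\le p_t\le C_0\theta^t.\label{eq:m}
\end{equation}
Indeed, if $k_{t+1}\le k_f$, this follows from monotonicity in the first argument, and otherwise from $E(m_t,k_f)\le e(k_f)=0$. Let $(\phi,-\psi)$ be the gradient of $E$ at $(k_f,k_f)$. Then $\phi=s_w\omega'(k_f)>0$. Also $\phi-\psi=e'(k_f)\le0$, because $e>0$ to the left of $k_f$.

Suppose $\phi<\psi$ and put $z_t=k_f-m_t\ge0$. By the mean value theorem and \eqref{eq:m}, we have $-\phi_tz_t+\psi_tz_{t+1}\le C_0\theta^t$ with $(\phi_t,\psi_t)\to(\phi,\psi)$. Hence $\sum_tz_t<\infty$. Since $R_t\le f'(m_t)=R_f(1+O(z_t))$, inequality \eqref{eq:compare} holds with $y_t=k_f$.

Suppose $\phi=\psi$ and fix $\mu\in(\theta,1)$. Choose an interval $J=[y_0,k_f]$ with $0<y_0<k_f$ such that the partial derivatives of $E$ satisfy $-E_2\ge\psi/2$ and $E_1/(-E_2)\ge\mu$ on $J^2$. For $y\in J$ we have $E(y,y)\ge0\ge E(y,k_f)$, so there is a Diamond path $\{y_t\}$ that starts at $y_0$ and stays in $J$. Put $C_1=2C_0/(\psi(\mu-\theta))$. Take $T$ so large that $m_t\in J$ for $t\ge T$ and $m_T-y_0\ge C_1\theta^T$. Let $\Delta_t=m_t-y_{t-T}$. If $\Delta_t\ge C_1\theta^t$, then \eqref{eq:m} and the mean value theorem on $J^2$ give
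\[
\Delta_{t+1}\ge\mu\Delta_t-2C_0\theta^t/\psi\ge C_1\theta^{t+1}.
\]
Therefore $k_t\ge y_{t-T}$ for all $t\ge T$. Since $f'(y_j)\ge R_f$, we obtain
\[
R_1\dotsb R_t\le R_1\dotsb R_T\,R_f^{-T}f'(y_1)\dotsb f'(y_t)
\]
for $t\ge T$, which proves \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:admissible}]
(i) Suppose bubbles are globally necessary. Then a bubbly equilibrium exists, and Lemma \ref{lem:basic}(ii), (iii) give $\sum_td_t<\infty$. If the second series in \eqref{eq:admissible} converged along some Diamond path, Lemma \ref{lem:barrier} would give a bubbleless equilibrium. Hence dividends are admissible.

Now suppose $e(x)\le0$ for some $x\le k^*$. For $k\le x$ we have $E(k,x)\le0$, so $E(k,\cdot)$ has a zero in $(0,x]$. Hence some Diamond path stays in $(0,x]$. Along it, the second series in \eqref{eq:admissible} is at most the first, so no dividends are admissible.

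(ii) Let $\{x_t\}$ be a Diamond path. If $x_{t+1}<k_f$, then $E(x_{t+1},x_{t+1})>0=E(x_t,x_{t+1})$, so $x_{t+1}>x_t$. Thus $x_t\ge\min\{x_0,k_f\}$, and Lemma \ref{lem:vanish} applies with zero prices and dividends. It gives $\limsup f'(x_t)\le R_f$, so the second series in \eqref{eq:admissible} diverges by the root test if $G_d>R_f$. If $e'(k_f)\ne0$, it also gives $f'(x_1)\dotsb f'(x_t)\le CR_f^t$, so \eqref{eq:two} implies \eqref{eq:admissible}. The converse holds because the constant $k_f$ is a Diamond path.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We use two more lemmas. Both assume Assumptions \ref{asmp:U}, \ref{asmp:e}.

\begin{lem}\label{lem:floor}
Let $x\in(0,k^*)$ and define $\delta(x)$ by \eqref{eq:delta}. If an equilibrium satisfies $k_T\ge x$ and $d_t\le\delta(x)$ for all $t>T$, then $\inf_tk_t>0$.
\end{lem}

\begin{proof}
We show by induction on $t\ge T$ that $k_t<x$ implies $p_t\ge\underline p\coloneqq G\eta(x)/f'(x)$. This is vacuous at $t=T$. Suppose $k_{t+1}<x$. If $k_t\ge x$, then $p_{t+1}+d_{t+1}\ge Q(x,k_{t+1})\ge\eta(x)$. If $k_t<x$, then $p_{t+1}+d_{t+1}\ge f'(x)\underline p/G=\eta(x)$. In both cases $p_{t+1}\ge\eta(x)-\delta(x)=\underline p$.

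Since $p_t<\omega(k_t)$, the wage is at least $\underline w\coloneqq\min\{\omega(x),\underline p\}$ for $t\ge T$. By \eqref{eq:resource}, $c(\underline w,R_{t+1})\le G(f(K)+\delta(x))$ for $t\ge T$. By Lemma \ref{lem:basic}(i), $\{R_t\}$ is bounded.
\end{proof}

\begin{lem}\label{lem:descent}
Suppose an equilibrium collapses. If $\sum_td_t<\infty$, then some descent has $\sum_jQ(x_j,x_{j+1})<\infty$. If $d_t=O(r^t)$ with $r\in(0,1)$, then some descent has $Q(x_j,x_{j+1})=O(r^j)$.
\end{lem}

\begin{proof}
Put $q_t=p_t+d_t$. For large $t$ we have $R_{t+1}\ge2G$, so $q_t\le d_t+q_{t+1}/2$. Since $q_t$ is bounded, iteration gives $q_t\le\sum_{i\ge0}2^{-i}d_{t+i}$. Hence $\sum_tq_t<\infty$ in the first case and $q_t=O(r^t)$ in the second.

Take $t_0$ with $k_{t_0}\le k^*$, and let $t_{j+1}$ be the first date after $t_j$ at which capital is below $k_{t_j}$. Then $x_j=k_{t_j}$ is a descent. Since $k_{t_{j+1}-1}\ge x_j$, we have
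\[
Q(x_j,x_{j+1})\le Q(k_{t_{j+1}-1},k_{t_{j+1}})=q_{t_{j+1}}.
\]
The dates $t_j$ are distinct and satisfy $t_j\ge j$, so both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Suppose an equilibrium does not collapse. Take $x\in(0,k^*)$ with $x<\limsup k_t$. Since $d_t\to0$, Lemma \ref{lem:floor} applies at some date, so $\inf_tk_t>0$. If $\inf_tp_t=0$, then \eqref{eq:compare} and admissibility give $V_0=\infty$, contradicting $V_0\le P_0$. Hence $\inf_tp_t>0$. Then $\sum_td_t/p_t<\infty$, and the equilibrium is asymptotically bubbly.

Now let $s_R\ge0$, so that $E$ is strictly decreasing in its second argument. Convergence and uniqueness are essentially known \citep{Tirole1985,PTa,PTb}, and we include short proofs. Consider an asymptotically bubbly equilibrium and put $\bar p=\limsup p_t>0$. Along some subsequence of dates, $(p_{t-1},p_t,p_{t+1},k_t,k_{t+1})\to(p_-,\bar p,p_+,x,y)$ with $p_\pm\le\bar p$ and $x,y>0$. By \eqref{eq:arb}, $\bar p=f'(x)p_-/G$ and $p_+=f'(y)\bar p/G$, so $x\le k^*\le y$. Hence $\bar p=E(x,y)\le p^*$. The same argument with the inequalities reversed gives $\liminf p_t\ge p^*$. Thus $p_t\to p^*$, and \eqref{eq:arb} gives $k_t\to k^*$.

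Since $p_0$ determines the whole path, two distinct equilibria have $p_0<p_0'$, say. By induction on \eqref{eq:system}, we have $k_{t+1}>k_{t+1}'$ and
\begin{equation}
p_{t+1}'-p_{t+1}\ge(R_{t+1}/G)(p_t'-p_t)>0.\label{eq:gap}
\end{equation}
If the first equilibrium collapses, \eqref{eq:gap} makes $p_t'$ unbounded, which is impossible. Otherwise $\inf_tp_t'>0$. The second equilibrium then cannot collapse, since $R_t'\to\infty$ and \eqref{eq:arb} would give $p_t'\to0$. So both prices converge to $p^*$. But \eqref{eq:gap} and $p_{t+1}\le R_{t+1}p_t/G$ show that $(p_t'-p_t)/p_t$ is positive and nondecreasing, a contradiction.

(ii) If \eqref{eq:S} holds and dividends are admissible, Lemma \ref{lem:descent} rules out collapse, and part (i) applies. If \eqref{eq:S} fails along a descent $\{x_t\}$, take $r\in(R_f/G,1)$ and set $d_{t+1}=Q(x_t,x_{t+1})+r^t$. These dividends are admissible by Lemma \ref{lem:admissible}(ii). Lemma \ref{lem:barrier} gives a collapsing equilibrium for every $k_0\le x_0$.

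(iii) Suppose the left inequality in \eqref{eq:el} holds, as it does with $a=L=1$ if $s_R\ge0$. We may assume $a\le1$. Take any descent, and write $R_t=f'(x_t)$ and $Q_t=Q(x_t,x_{t+1})$. For $R\in[R_t,R_{t+1}]$, we have
\[
c(W(R),R)\le c(\omega(x_t),R)\le LG(R/R_{t+1})^a(Q_t+x_{t+1}R_{t+1}).
\]
Divide by $R$, integrate, and use $1-(R_t/R_{t+1})^a\le1-R_t/R_{t+1}$. This gives
\begin{align*}
\int_{R_t}^{R_{t+1}}s(W(R),R)\,dR&\le\frac{LG}{a}\bigl(Q_t+x_{t+1}(R_{t+1}-R_t)\bigr)\\
&\le\frac{LG}{a}\bigl(Q_t+\omega(x_t)-\omega(x_{t+1})\bigr).
\end{align*}
The last step uses $\omega(x_t)\ge f(x_{t+1})-R_tx_{t+1}$, which follows from concavity. Summing over $t$ shows that \eqref{eq:I} implies \eqref{eq:S}.

Conversely, consider the descent with $R_t=2^tG$. For $t\ge1$ and $R\in[R_{t-1},R_t]$, the right inequality in \eqref{eq:el} gives
\[
GQ_t\le c(W(R_t),R_{t+1})\le c(W(R),R_{t+1})\le4^bL\,c(W(R),R).
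\]
Dividing by $R$ and integrating yields $GQ_t\log2\le4^bL\int_{R_{t-1}}^{R_t}s(W(R),R)\,dR$. Hence \eqref{eq:S} implies \eqref{eq:I}.

(iv) Here Assumption \ref{asmp:el} holds, and \eqref{eq:I} is equivalent to $\int_G^\infty W(R)\,dR=\infty$. For $R\ge G$, we have $W(R)=f(0)+\int_0^{k^*}\max\{f'(k)-R,0\}\,dk$. By Tonelli's theorem,
\[
\int_G^\infty(W(R)-f(0))\,dR=\frac12\int_0^{k^*}(f'(k)-G)^2\,dk,
\]
which proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:growth}}

Part (i) follows from Lemma \ref{lem:descent} and Theorem \ref{thm:main}(i). For part (ii), take a descent with $Q(x_t,x_{t+1})\le Cr^t$ and choose $n$ with $Cr^n\le Dr$. Then $Q(x_{t+n},x_{t+n+1})\le d_{t+1}$ for all $t\ge0$, so Lemma \ref{lem:barrier} gives a collapsing equilibrium whenever $k_0\le x_n$.

For part (iii), given a descent, write $R_t=f'(x_t)=e^{u_t}$, $Q_t=Q(x_t,x_{t+1})$, $\Gamma_t=\Gamma(x_t,x_{t+1})$, and $H_t=-\log c(W(R_t),R_t)$. By \eqref{eq:el},
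\begin{equation}
a(u_{t+1}-u_t)-H_t-\log L\le\log(G\Gamma_t)\le b(u_{t+1}-u_t)-H_t+\log L.\label{eq:logGamma}
\end{equation}

The upper bound on $G_c$ is trivial if $\ell_-=0$. Otherwise take $\ell\in(0,\ell_-)$ and $\lambda=\ell/(4b)$. Consider a descent with $u_t=\lambda^2t^2$ for large $t$. Then $H_t\ge\ell\lambda t$ for large $t$, so
\[
\log Q_t\le\log\Gamma_t\le(2b\lambda^2-\ell\lambda)t+O(1)=-\frac{\ell^2}{8b}t+O(1).
\]
Thus $e^{-\ell^2/(8b)}$ is attainable. Letting $\ell\uparrow\ell_-$ proves the upper bound.

The lower bound is trivial if $\ell_+=\infty$. Otherwise take $\ell>\ell_+$, and suppose a descent has $Q_t=O(e^{-\nu t})$ with $\nu>0$. Put $\pi_t=x_tR_t$, which tends to zero. By Lemma \ref{lem:basic}(i) and Assumption \ref{asmp:e},
\[
Q_t+\pi_{t+1}=\Gamma_t\ge\Gamma(x_t,x_t)>\pi_t.
\]
Hence $\pi_t\le\sum_{j\ge t}Q_j$, and so $\Gamma_t=O(e^{-\nu t})$. For large $t$, put $y_t=\sqrt{u_t}$. Since $y_t\to\infty$ and $\ell>\ell_+$, \eqref{eq:logGamma} gives $a(u_{t+1}-u_t)+\nu t\le\ell y_t$ for large $t$. Using $u_{t+1}-u_t\ge2y_t(y_{t+1}-y_t)$, we obtain
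\[
0\le2a(y_{t+1}-y_t)\le\ell-\nu t/y_t.
\]
Therefore $\lambda\coloneqq\limsup y_t/t$ lies in $[\nu/\ell,\ell/(2a)]$. Since $\lambda\le\limsup(y_{t+1}-y_t)$, we get $2a\lambda\le\ell-\nu/\lambda$. Thus $\nu\le\ell\lambda-2a\lambda^2\le\ell^2/(8a)$. Letting $\ell\downarrow\ell_+$ proves the lower bound. \qed

\subsection{Proof of Theorem \ref{thm:constants}}

Part (i) follows from Lemma \ref{lem:floor} with $T=0$ and Theorem \ref{thm:main}(i). Below, fix $r\in(R_f/G,1)$, and when \eqref{eq:S} fails, let $\{x_j\}$ be a descent with $\sum_jQ(x_j,x_{j+1})<\infty$. If $G_c<G$, choose it so that the terms decay geometrically. The dividends that we construct then satisfy $R_f<G_d<G$.

(ii) After dropping initial terms, we may assume $x_0<k_0$ and $Q(x_j,x_{j+1})\le\bar d/2$ for all $j$. Put $h(x)=\max\{f'(x)/G-1,0\}$. By hypothesis, $h(x)e(x)<\bar d$ on $[x_0,k_0]$. By compactness, we can choose $\zeta>0$, and then an integer $n$ with $\epsilon=(k_0-x_0)/n$, such that
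\[
h(x)(e(x)+\zeta)\le\bar d-\zeta\quad\text{and}\quad E(x+\epsilon,x)\le e(x)+\zeta\quad\text{for all }x\in[x_0,k_0].
\]
Take $K$ as in Lemma \ref{lem:basic} and an integer $J>GK/\zeta$, and put $N=n+J$. Define
\[
d_t=\bar d\quad(1\le t\le N),\qquad d_{N+j+1}=Q(x_j,x_{j+1})+\bar dr^j/2\quad(j\ge0).
\]
These dividends are admissible and bounded by $\bar d$.

We claim that if $t<n$, $x\in[x_0,k_0]$, and $k_t\le x+\epsilon$, then $k_{t+1}\le x$. Suppose $k_{t+1}>x$. Then $p_t\le E(x+\epsilon,x)\le e(x)+\zeta$. Whenever $i<N$, $k_{i+1}>x$, and $p_i\le e(x)+\zeta$, equation \eqref{eq:arb} gives
\[
p_{i+1}\le p_i+h(x)p_i-\bar d\le p_i-\zeta\le e(x).
\]
This in turn forces $k_{i+2}>x$, since otherwise $p_{i+1}=E(k_{i+1},k_{i+2})>e(x)$. By induction, $p_{t+J}\le GK-J\zeta<0$. This contradiction proves the claim.

Applying the claim $n$ times gives $k_n\le x_0$. Consider the path that equals $x_0$ from date $n$ to date $N$ and equals $x_j$ at date $N+j$. Since $Q(x_0,x_0)\le Q(x_0,x_1)\le\bar d$, it satisfies the hypothesis of Lemma \ref{lem:barrier} for the economy that starts at date $n$. That economy has admissible dividends by Lemma \ref{lem:admissible}(ii), so its equilibrium is unique. Hence $k_t\to0$.

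(iii) Under the limit condition, $\Gamma(x,y)\to\infty$ as $x\to\infty$ for every $y>0$. If $k_{t+1}\le y$, then \eqref{eq:resource} gives $\Gamma(k_t,y)\le f(y)+d_{t+1}$. So for each $y$ and $t$, there is $y'$ such that $k_t\ge y'$ implies $k_{t+1}>y$ in every equilibrium. Take $T$ with $d_t\le\delta(k^*/2)$ for all $t>T$. By backward induction, $k_T\ge k^*/2$ whenever $k_0$ is large enough. Lemma \ref{lem:floor} and Theorem \ref{thm:main}(i) give the first claim.

If the limit condition fails at $R=f'(y)$, then $\bar Q\coloneqq\sup_xQ(x,y)$ is finite. Put $z_1=y$ and $z_{j+2}=x_j$ for $j\ge0$. Set $d_1=\max\{\bar Q,0\}$ and $d_{t+1}=\max\{Q(z_t,z_{t+1}),0\}+r^t$ for $t\ge1$. These dividends are admissible and do not depend on $k_0$. For any $k_0$, Lemma \ref{lem:barrier} applies to $\{z_t\}$ with $z_0=k_0$ and gives a collapsing equilibrium.

(iv) Let $\{(k_t^n,p_t^n)\}$ be collapsing equilibria with $k_0^n\to k_0>0$. They share the bounds $K$ and $GK$ of Lemma \ref{lem:basic}. Since $Q(k_t^n,k_{t+1}^n)\le GK+d_{t+1}$, Lemma \ref{lem:basic}(i) and induction show that $\inf_nk_t^n>0$ for each $t$. A diagonal argument gives a subsequence that converges pointwise to an equilibrium $\{(k_t,p_t)\}$ starting from $k_0$. Given $x\in(0,k^*)$, take $T$ with $d_t\le\delta(x)$ for all $t>T$. By Lemma \ref{lem:floor}, $k_t^n<x$ for all $t\ge T$ and all $n$. Hence $k_t\le x$ for $t\ge T$, so $k_t\to0$. \qed

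\end{document}
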